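\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ab}[1]{{\mathbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uli}[1]{\underline{#1}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\coRP}{\mathrm{coRP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\PolSysSat}{\textup{\textsc{PolSysSat}}}
\newcommand{\PolEqv}{\textup{\textsc{PolEqv}}}
\newcommand{\SCsat}{\textup{\textsc{SCsat}}}
\newcommand{\Ceqv}{\textup{\textsc{Ceqv}}}

\title[Equations in extensions of $2$-supernilpotent algebras]{Solving equations in extensions of $2$-supernilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

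\begin{document}

\begin{abstract}
P.\ Idziak, P.\ Kawa{\l}ek and J.\ Krzaczkowski gave a conditional description
of the finite groups, and of the finite algebras in congruence modular
varieties, whose identities can be checked in randomized polynomial time.
Their algorithms depend on the Constant Degree Hypothesis, a circuit lower
bound that is open in every degree $d \ge 2$. We remove this dependence in
degree $2$. For a finite group $\ab{G}$, we prove unconditionally that
identities can be checked in randomized polynomial time if $[[G,G],G]$ is
nilpotent, and that systems of a fixed number of equations can be solved in
randomized polynomial time if $[[G,G],G]$ has prime power order. We prove the
corresponding results for circuits over nilpotent algebras. The main tool is a
randomized polynomial time zero test for linear combinations of quadratic
phases over a finite field.
\end{abstract}

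\maketitle

\section{Introduction} \label{sec:intro}

Let $\ab{A}$ be a finite algebra with finitely many fundamental operations.
Polynomial terms over $\ab{A}$ are terms in which the elements of $A$ may occur
as constants. For $s \in \N$, the problem $s$-$\PolSysSat(\ab{A})$ asks whether
$s$ given equations between polynomial terms have a common solution, and
$\PolEqv(\ab{A})$ asks whether two given polynomial terms induce the same
function. If the input consists of circuits instead of terms, the problems are
called $s$-$\SCsat(\ab{A})$ and $\Ceqv(\ab{A})$.

For supernilpotent algebras in congruence modular varieties, these problems can
be solved in polynomial time \cite{AM10, Ko18, IK22, Ai19}. In particular,
E.~Aichinger \cite{Ai19} showed that a solvable system of $s$ equations has a
solution that differs from a constant tuple in only $O(s)$ places.

How far tractability extends beyond supernilpotency is known only under two
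hypotheses. One is the randomized Exponential Time Hypothesis (rETH), which is
used for proving hardness. The other is the \emph{Constant Degree Hypothesis}
(CDH) of Barrington, Straubing and Th\'erien \cite{BST90}, which is used for
proving that the algorithms are correct. It concerns
$\AND_d \circ \MOD_m \circ \MOD_p$-circuits, where $d$, $m$ and the prime $p$
are fixed and the layers are listed from the inputs to the output. It says that
such circuits need size $2^{\Omega(n)}$ to compute the conjunction of $n$ bits.
Assuming both hypotheses, Idziak, Kawa{\l}ek and Krzaczkowski
\cite[Theorems~1.1 and~1.3]{IKK25} proved that $\PolEqv(\ab{G})$ has a
randomized polynomial time algorithm exactly when the group $\ab{G}$ has a
nilpotent normal subgroup with nilpotent quotient. For an algebra $\ab{A}$ in a
congruence modular variety, $\Ceqv(\ab{A})$ has such an algorithm exactly when
$\ab{A}$ is nilpotent and has a supernilpotent congruence with supernilpotent
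quotient. When the normal subgroup, or the congruence classes, have prime power
size, CDH also yields algorithms for solving equations \cite{IKKW22, IKK25}.

CDH holds for $d = 1$ \cite{BST90} and is open for every $d \ge 2$
(cf.\ \cite{To26}). The unconditional algorithms stop at the corresponding
point. F\"oldv\'ari and Horv\'ath \cite{FH20} solve equations over semidirect
products of a $p$-group by an abelian group, and they check identities over
semidirect products of a nilpotent group by an abelian group. Some further
groups are treated in \cite{IKKW22}, and $\Ceqv$ for $2$-nilpotent algebras in
\cite{KKK24}. As far as we know, in all cases settled so far, the quotient by
the Fitting subgroup, or by the largest supernilpotent congruence, is abelian.

In this paper, we give unconditional algorithms for all quotients of class $2$.
For a finite group $\ab{G}$, let $\gamma_3(G) := [[G,G],G]$. We prove the
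following statements (Theorems~\ref{thm:groups} and~\ref{thm:algebras}).
\begin{itemize}
\item If $\gamma_3(G)$ is nilpotent, then $\PolEqv(\ab{G}) \in \coRP$. If
  $\gamma_3(G)$ has prime power order, then
  $s$-$\PolSysSat(\ab{G}) \in \RP$ for all $s$.
\item Let $\ab{A}$ be a finite nilpotent algebra in a congruence modular
  variety, and let $\sigma$ be a congruence such that $\ab{A}/\sigma$ is
  $2$-supernilpotent. If $\sigma$ is supernilpotent, then
  $\Ceqv(\ab{A}) \in \coRP$. If the classes of $\sigma$ have prime power size,
  then $s$-$\SCsat(\ab{A}) \in \RP$ for all $s$.
\end{itemize}
There is no restriction on the nilpotency class of $\gamma_3(G)$ or of
$\sigma$. Examples are the groups $S_3 \wr \Z_2$ and $\Z_3^2 \rtimes Q_8$ of
order $72$, and all wreath products of a $p$-group by a group of class $2$. We
also obtain that satisfiability of $\AND_2 \circ \MOD_2 \circ \MOD_p$-circuits
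is in $\RP$. We do not prove any case of CDH, and quotients of class at least
$3$ remain open.

All these results come from one algorithm (Theorem~\ref{thm:zero}). It decides
whether a function
\[
  f(x) = c_1 \zeta^{Q_1(x)} + \dots + c_k \zeta^{Q_k(x)}
\]
vanishes identically, where $\zeta$ and the $c_i$ lie in a fixed finite field
and the $Q_i$ are quadratic integer polynomials. Evaluating $f$ at random
points only works if $f$ cannot be concentrated on few points, and this is the
content of CDH. Instead, we compute the correlation of $f$ with a random
quadratic phase. This correlation is a linear combination of Gauss sums, and so
it can be computed exactly. If the order of $\zeta$ is squarefree, then for
\emph{every} nonzero function it is nonzero with probability bounded away from
$0$ (Section~\ref{sec:random}). For other orders this is false, and
Section~\ref{sec:sums} reduces them to the squarefree case.

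Over the complex numbers, one can simply compute $\sum_x |f(x)|^2$ from Gauss
sums; see \cite{Wi18} for algorithms of this type. Random quadratic phases, and
more generally random stabilizer states, were used for estimating this norm in
\cite{BG16, BBC19}, and we borrow the idea of using them as test vectors. Those
arguments rest on positivity and on moment estimates, which are not available
over a finite field. The operators in Section~\ref{sec:sums} come from the
stabilizer formalism of quantum computing (see \cite{HDM05} for arbitrary
moduli). Their eigenspace projections were recently applied to complex sums of
quadratic phases in \cite{SL26}. Our translation of equations into such sums
follows the pattern of \cite{BST90, Ko22, IKK25}, with the difference that we
must keep the degree equal to $2$.

We close the introduction with the facts from commutator theory that we use. An
algebra is \emph{$2$-supernilpotent} if every polynomial function $t(x,y,z)$ in
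three tuples of variables satisfies the following condition for all tuples
$a_0,a_1,b_0,b_1,c_0,c_1$: if $t(a_i,b_j,c_0) = t(a_i,b_j,c_1)$ holds for the
three pairs $(i,j) \neq (1,1)$, then it also holds for $(i,j) = (1,1)$. A
$2$-supernilpotent algebra with a Mal'cev term satisfies $[1,[1,1]] = 0$, and
its homomorphic images are $2$-supernilpotent \cite{AM10}. A group is
$2$-supernilpotent if and only if it is nilpotent of class at most $2$
\cite{AE06, AM10}. A nilpotent algebra in a congruence modular variety has a
Mal'cev term $d$, each map $x \mapsto d(x,b,c)$ is bijective, and the classes
of a congruence all have the same size
\cite[Theorem~6.2, Corollaries~7.4 and~7.5]{FM87}. Finally, let $\ab{A}$ be a
finite algebra with a Mal'cev term and finitely many fundamental operations. If
$\ab{A}$ is supernilpotent, it is a direct product of algebras of prime power
order \cite{Ke99, AM10}. If $\sigma$ is a supernilpotent congruence of
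$\ab{A}$, there are congruences $\beta_1, \dots, \beta_h \le \sigma$ with
intersection $0$ such that the classes of each $\sigma/\beta_i$ have prime
power size \cite{MS21}. We need no other property of supernilpotent
congruences.

\section{Random quadratic phases} \label{sec:random}

We write $\uli{n}$ for $\{1, \dots, n\}$. For $e \in \N$, a \emph{random
quadratic polynomial modulo $e$} in $n$ variables is a polynomial
\[
  R = \sum_{i} \beta_i x_i + \sum_{i<j} \beta_{ij} x_i x_j
\]
whose coefficients are chosen independently and uniformly from
$\{0, \dots, e-1\}$. For a prime $r$ and $k \in \N_0$, let
\[
  \delta_r(k) := \prod_{j=1}^{k} \bigl(1 - (1 - \tfrac1r)^j\bigr),
  \qquad \delta_r := \lim_{k \to \infty} \delta_r(k).
\]
The sequence $\delta_r(k)$ is decreasing, and $\delta_r > 0$ because
$\sum_j (1 - \frac1r)^j$ converges.

\begin{theorem} \label{thm:anti}
Let $r$ be a prime, let $K$ be a field, let $\omega \in K$ have multiplicative
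order $r$, and let $f : \Z_r^n \to K$ be a nonzero function. Then for a random
quadratic polynomial $R$ modulo $r$,
\[
  \Pr \Bigl[\, \sum_{x \in \Z_r^n} f(x)\, \omega^{R(x)} \neq 0 \Bigr]
  \ge \delta_r .
\]
\end{theorem}

\begin{proof}
Let $S := \{x : f(x) \neq 0\}$, and let $k$ be the dimension of the affine hull
of $S$. We show by induction on $n$ that the probability is at least
$\delta_r(k)$. For $n = 0$, it is equal to $1$.

Let $n \ge 1$. We write $x = (y, x_n)$ and $R(x) = R'(y) + x_n L(y)$. Then $R'$
is a random quadratic polynomial in $n-1$ variables, and $L$ is a uniformly
distributed affine function on $\Z_r^{n-1}$ that is independent of $R'$. The
sum in question is $\sum_y g_L(y)\, \omega^{R'(y)}$, where
\[
  g_L(y) := \sum_{a=0}^{r-1} f(y,a)\, \omega^{a L(y)}.
\]
The function $g_L$ vanishes outside the projection $S'$ of $S$ to the first
$n-1$ coordinates. The affine hull of $S'$ has dimension $k$ or $k-1$.

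If this dimension is $k$, then the projection is injective on $S$. For
$y \in S'$, the sum defining $g_L(y)$ therefore has exactly one nonzero
summand. Thus for every $L$, the support of $g_L$ is $S'$, and the induction
hypothesis gives the bound $\delta_r(k)$.

If the dimension is $k-1$, we choose affinely independent points
$y_1, \dots, y_k \in S'$. For each $j \in \uli{k}$, the polynomial
$\sum_{a=0}^{r-1} f(y_j,a) X^a$ is nonzero and of degree less than $r$. Hence
at least one of the $r$ powers of $\omega$ is not a root of it. The values
$L(y_1), \dots, L(y_k)$ are independent and uniformly distributed, and so
$g_L$ is the zero function with probability at most $(1 - \frac1r)^k$. For
every $L$ with $g_L \neq 0$, the induction hypothesis shows that the sum is
nonzero with probability at least $\delta_r(k-1)$. The total probability is
therefore at least
$\bigl(1 - (1-\frac1r)^k\bigr)\, \delta_r(k-1) = \delta_r(k)$.
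\end{proof}

\begin{corollary} \label{cor:anti}
Let $e \in \N$ be squarefree, let $K$ be a field, let $\omega \in K$ have order
$e$, and let $f : \Z_e^n \to K$ be nonzero. For a random quadratic polynomial
$R$ modulo $e$, the sum $\sum_x f(x)\, \omega^{R(x)}$ is nonzero with
probability at least $\prod_{r} \delta_r$, where $r$ runs through the prime
divisors of $e$.
\end{corollary}

\begin{proof}
By the Chinese Remainder Theorem, we may write $x = (x_r)_r$ with
$x_r \in \Z_r^n$, and $\omega^{R(x)} = \prod_r \omega_r^{R_r(x_r)}$. Here
$\omega_r$ has order $r$, and the reductions $R_r$ of $R$ modulo $r$ are
independent random quadratic polynomials. We sum over the blocks $x_r$ one
after the other. Suppose that the function obtained so far is nonzero, and that
$x_r$ is the next block. We fix values of the remaining blocks for which it is
a nonzero function of $x_r$. By Theorem~\ref{thm:anti}, multiplying by
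$\omega_r^{R_r(x_r)}$ and summing over $x_r$ gives a function that is nonzero
at these values with probability at least $\delta_r$.
\end{proof}

The assumption on $e$ is needed. If $e = 9$ and $f$ is the indicator function
of $3\Z_9^n$, then the sum is nonzero only if all $\beta_i$ are divisible by
$3$. This happens with probability $3^{-n}$.

\section{Sums of quadratic phases} \label{sec:sums}

In this section, we fix a finite field $K$ and an element $\zeta \in K$ of
multiplicative order $M$. The characteristic of $K$ does not divide $M$. Let
$m := M$ if $M$ is odd, and $m := 2M$ if $M$ is even. After enlarging $K$, we
have an element $\eta \in K$ of order $m$ with $\eta^2 = \zeta$. A
\emph{quadratic phase} is a function $\psi : \Z^n \to K$ of the form
$\psi(x) = \zeta^{Q(x)}$, where $Q \in \Z[x_1, \dots, x_n]$ has degree at most
$2$. In algorithms, $\psi$ is represented by the coefficients of $Q$.

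The following fact on Gauss sums is well known (see \cite{CCLL10}). For a fixed
modulus, it has a short proof.

\begin{lemma} \label{lem:gauss}
Given $P \in \Z[x_1, \dots, x_n]$ of degree at most $2$, one can compute
$\sum_{x \in \Z_m^n} \eta^{P(x)}$ in polynomial time.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem, we may assume that $m$ is a power of a prime
$r$. We reduce the coefficients of $P$ modulo $m$ and form its Hessian matrix
$H$. If $H = 0$, the sum is a product of sums in one variable. Otherwise, let
$r^j$ be the largest power of $r$ that divides all entries of $H$. Then
$r^{-j}H$ has a principal submatrix $H_1$ of order $1$ or $2$ that is
invertible modulo $r$. Indeed, we take a diagonal entry that is a unit if there
is one, and otherwise the block through an off-diagonal unit.

Let $y$ be the variables belonging to $H_1$, let $z$ be the remaining
variables, and let $H_2$ be the $(y,z)$-block of $r^{-j}H$. We choose an
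integer matrix $T$ with $H_1 T \equiv -H_2 \pmod m$ and substitute $y + Tz$ for
$y$. Modulo $m$, no monomial then contains variables from both $y$ and $z$. The
sum is thus the product of a sum with at most $m^2$ terms and a sum of the same
kind in the variables $z$, to which we apply the same procedure.
\end{proof}

Let $n \ge 1$, let $V$ be the $K$-vector space of functions $\Z^n \to K$ that
have period $M$ in each argument, and let $E := \Z^n \times \Z^n$. For
$v = (a,b) \in E$, we define a linear operator $W_v$ on $V$ by
\[
  (W_v g)(x) := \eta^{2 b \cdot x + a \cdot b}\, g(x + a).
\]
For $v = (a,b)$ and $v' = (a',b')$, let
$\langle v, v' \rangle := a \cdot b' - a' \cdot b$. A direct computation gives
\begin{equation} \label{eq:weyl}
  W_v W_{v'} = \eta^{\langle v, v' \rangle} W_{v+v'}
             = \zeta^{\langle v, v' \rangle} W_{v'} W_v .
\end{equation}
In particular, $W_v^t = W_{tv}$ for $t \in \Z$. Since $m$ divides both $2M$ and
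$M^2$, we have $W_v^M = W_{Mv} = \id$. Hence $W_v$ is diagonalizable, and its
eigenvalues are powers of $\zeta$. For a power $\lambda$ of $\zeta$, the
operator
\[
  P_{v,\lambda} := \frac1M \sum_{t=0}^{M-1} \lambda^{-t}\, W_{tv}
\]
is the identity on the $\lambda$-eigenspace of $W_v$ and zero on the other
eigenspaces.

By a \emph{lattice}, we mean a subgroup $J$ of $E$ that contains $ME$. We let
\[
  J^\perp := \{ v \in E : \langle v, w \rangle \equiv 0 \pmod M
  \text{ for all } w \in J \},
\]
and we call $J$ \emph{isotropic} if $J \subseteq J^\perp$. The form
$\langle \cdot, \cdot \rangle$ induces a perfect pairing on $E/ME$. Therefore
\[
  J^{\perp\perp} = J, \quad (J + J')^\perp = J^\perp \cap J'^\perp, \quad
  (J \cap J')^\perp = J^\perp + J'^\perp .
\]
We represent a lattice by $2n$ vectors that generate it modulo $ME$. Sums,
intersections, the lattice $J^\perp$, and the exponent of a quotient of
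lattices can be computed in polynomial time by linear algebra over $\Z_M$.

Let $\psi = \zeta^Q$ be a quadratic phase, and let $H$ be the Hessian matrix of
$Q$. Then $Q(x+a) = Q(x) + Q(a) - Q(0) + (Ha) \cdot x$. We define
\[
  L_\psi := \{ (a,b) \in E : b \equiv -Ha \pmod M \}.
\]
Since $H$ is symmetric, $L_\psi^\perp = L_\psi$. For $v = (a,b) \in L_\psi$, we
have
\begin{equation} \label{eq:eigen}
  W_v \psi = \lambda_\psi(v)\, \psi, \quad \text{where }
  \lambda_\psi(v) := \eta^{a \cdot b + 2Q(a) - 2Q(0)} .
\end{equation}

\begin{definition}
A \emph{frame} is a list $\Phi = ((v_1,\lambda_1), \dots, (v_h,\lambda_h))$,
where the $v_j$ are elements of $E$ and the $\lambda_j$ are powers of $\zeta$,
such that the lattice $J_\Phi := ME + \Z v_1 + \dots + \Z v_h$ is isotropic. Its
\emph{projection} is $\Pi_\Phi := P_{v_1,\lambda_1} \cdots P_{v_h,\lambda_h}$,
and its \emph{exponent} is the exponent of the group $J_\Phi^\perp / J_\Phi$.
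\end{definition}

The empty frame has projection $\id$ and exponent $M$. By~\eqref{eq:weyl}, the
factors of $\Pi_\Phi$ commute with each other and with every $W_w$ for
$w \in J_\Phi^\perp$. For $v \in J_\Phi$, the operator $W_v$ is a power of
$\eta$ times a product of powers of the $W_{v_j}$. It therefore acts on the
image of $\Pi_\Phi$ as multiplication by a power of $\eta$.

For the next two lemmas, we fix quadratic phases $\psi_1, \dots, \psi_k$ and a
linear combination
\[
  f = c_1 \psi_1 + \dots + c_k \psi_k
\]
with coefficients in $K$. The first lemma lowers the exponent of a frame
without losing $f$. The price is a branching into $k$ cases.

\begin{lemma} \label{lem:refine}
Let $\Phi$ be a frame of exponent $e$, and let $r$ be a prime with
$r^2 \mid e$. Let $J := J_\Phi$ and $I := J + \frac{e}{r} J^\perp$. For
$i \in \uli{k}$, let $\Phi_i$ be obtained from $\Phi$ by appending the pairs
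$(v, \lambda_{\psi_i}(v))$, where $v$ runs through $2n$ generators of
$L_{\psi_i} \cap I$ modulo $ME$. Then:
\begin{enumerate}
\item Each $\Phi_i$ is a frame whose exponent divides $e/r$.
\item If $\Pi_\Phi f \neq 0$, then $\Pi_{\Phi_i} f \neq 0$ for some
  $i \in \uli{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w, w' \in J^\perp$, we have $ew \in J$, and thus
\[
  \langle \tfrac{e}{r} w, \tfrac{e}{r} w' \rangle
  = \tfrac{e}{r^2} \langle ew, w' \rangle \equiv 0 \pmod M .
\]
Together with $I \subseteq J^\perp$, this shows that $I$ is isotropic.

For (1), let $L := L_{\psi_i}$. The lattice $J' := J_{\Phi_i} = J + (L \cap I)$
is contained in $I$, and so $\Phi_i$ is a frame. We have
$J'^\perp = J^\perp \cap (L + I^\perp)$. Let $v = l + w$ be an element of this
lattice, with $l \in L$ and $w \in I^\perp$. Since $I^\perp \subseteq J^\perp$,
also $l = v - w$ lies in $J^\perp$. Therefore $\frac{e}{r} l \in L \cap I$. For
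all $w' \in J^\perp$, we have
$\langle \frac{e}{r} w, w' \rangle = \langle w, \frac{e}{r} w' \rangle \equiv 0
\pmod M$, and so $\frac{e}{r} w \in J^{\perp\perp} = J$. Hence
$\frac{e}{r} v \in J'$.

For (2), we observe that the operators $W_v$ with $v \in I$ are diagonalizable
and commute. Thus $V$ is the direct sum of their joint eigenspaces. On each of
these spaces, every $P_{v,\lambda}$ with $v \in I$ is zero or the identity.
Since $\Pi_\Phi f \neq 0$, there is a joint eigenspace $U$ such that $\Pi_\Phi$
is the identity on $U$ and the $U$-component of $f$ is nonzero. We choose $i$
such that the $U$-component of $\psi_i$ is nonzero. For
$v \in L_{\psi_i} \cap I$, taking $U$-components in~\eqref{eq:eigen} shows that
$W_v$ acts on $U$ as multiplication by $\lambda_{\psi_i}(v)$. Hence
$\Pi_{\Phi_i}$ is the identity on $U$, and the $U$-component of
$\Pi_{\Phi_i} f$ is nonzero.
\end{proof}

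The second lemma turns a frame of exponent $e$ into functions on
$\Z_e^{2n}$.

\begin{lemma} \label{lem:descend}
Let $\Phi$ be a frame of exponent $e$, and let $w_1, \dots, w_{2n}$ generate
$J_\Phi^\perp$ modulo $ME$. For $u \in \Z^{2n}$ and $i \in \uli{k}$, let
$w(u) := \sum_j u_j w_j$ and
\[
  F_i(u) := \sum_{x \in \Z_M^n} \psi_i(x)^{-1}\, (W_{w(u)} \Pi_\Phi f)(x).
\]
Then each function $u \mapsto F_i(u)^m$ has period $e$ in each argument. If
$\Pi_\Phi f \neq 0$, then at least one of these functions is nonzero.
\end{lemma}

\begin{proof}
Let $J := J_\Phi$ and $g := \Pi_\Phi f$. Since $e w_j \in J$, the function
$W_{e w_j} g$ is a power of $\eta$ times $g$. By~\eqref{eq:weyl}, adding $e$ to
$u_j$ therefore multiplies $F_i(u)$ by a power of $\eta$. This does not change
$F_i(u)^m$.

Now let $g \neq 0$. We choose $i$ with $\Pi_\Phi \psi_i \neq 0$, and we write
$\psi := \psi_i$, $L := L_\psi$ and $\lambda := \lambda_\psi$. For $g' \in V$,
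let $\varphi(g') := \sum_{x \in \Z_M^n} \psi(x)^{-1} g'(x)$. For
$l = (a,b) \in L$, equation~\eqref{eq:eigen} can be written as
$\psi(x)^{-1} \eta^{2b \cdot x + a \cdot b} = \lambda(l)\, \psi(x+a)^{-1}$.
Consequently,
\begin{equation} \label{eq:left}
  \varphi(W_l\, g') = \lambda(l)\, \varphi(g')
  \quad \text{for all } l \in L \text{ and } g' \in V.
\end{equation}
The elements $\varphi(W_{(0,b)}\, g)$ are the Fourier coefficients of the
nonzero function $g/\psi$ on $\Z_M^n$. Since $M$ is invertible in $K$, they are
not all zero. We fix $v \in E$ with $\varphi(W_v g) \neq 0$.

Let $l \in L \cap J$. Then $W_l$ commutes with $\Pi_\Phi$, and so it multiplies
the nonzero function $\Pi_\Phi \psi$ by $\lambda(l)$. As $W_l$ acts as a scalar
on the image of $\Pi_\Phi$, we obtain $W_l g = \lambda(l) g$. Now
\eqref{eq:left} and~\eqref{eq:weyl} give
\[
  \lambda(l)\, \varphi(W_v g) = \varphi(W_l W_v g)
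  = \zeta^{\langle l, v \rangle} \varphi(W_v W_l g)
  = \zeta^{\langle l, v \rangle} \lambda(l)\, \varphi(W_v g).
\]
Thus $\langle l, v \rangle \equiv 0 \pmod M$. This proves that
$v \in (L \cap J)^\perp = L + J^\perp$. We write $v = l' + w(u) + Mz$ with
$l' \in L$, $u \in \Z^{2n}$ and $z \in E$. By~\eqref{eq:weyl}
and~\eqref{eq:left}, $\varphi(W_v g)$ is a power of $\eta$ times
$\varphi(W_{w(u)} g) = F_i(u)$. Hence $F_i(u) \neq 0$.
\end{proof}

We can now give the zero test. Here and below, a randomized algorithm has
\emph{one-sided error} if it always answers ``no'' on negative instances, and
answers ``yes'' with probability at least $\frac12$ on positive instances.

\begin{theorem} \label{thm:zero}
Let $K$ be a finite field, and let $\zeta \in K \setminus \{0\}$. Then the
following problem is in $\RP$.
\begin{quote}
\textbf{Given:} $c_1, \dots, c_k \in K$ and
$Q_1, \dots, Q_k \in \Z[x_1, \dots, x_n]$ of degree at most $2$. \\
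\textbf{Asked:} Is there $x \in \Z^n$ with
$\sum_{i=1}^k c_i\, \zeta^{Q_i(x)} \neq 0$?
\end{quote}
\end{theorem}

\begin{proof}
Let $\psi_i := \zeta^{Q_i}$ and $f := \sum_i c_i \psi_i$. We begin with a list
that contains only the empty frame. As long as the list contains a frame whose
exponent is not squarefree, we replace this frame by the $k$ frames from
Lemma~\ref{lem:refine}. Each replacement at least halves the exponent. We
therefore end with at most $k^{\log_2 M}$ frames, each of length at most
$2n \log_2 M$ and of squarefree exponent dividing $M$.

For each frame $\Phi$ in the final list and each $i \in \uli{k}$, we do the
following. Let $e$ be the exponent of $\Phi$, and let $F_i$ be as in
Lemma~\ref{lem:descend}. We choose a random quadratic polynomial $R$ modulo $e$
in $2n$ variables and compute
\[
  T := \sum_{u \in \Z_m^{2n}} F_i(u)^m\, \eta^{(m/e) R(u)} .
\]
We answer ``yes'' if at least one of these elements $T$ is nonzero.

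If $f = 0$, then every $T$ is zero. If $f \neq 0$, then by
Lemma~\ref{lem:refine} some frame $\Phi$ in the final list satisfies
$\Pi_\Phi f \neq 0$. By Lemma~\ref{lem:descend}, there is $i$ such that $F_i^m$
is a nonzero function on $\Z_e^{2n}$. The element $\omega := \eta^{m/e}$ has
order $e$, and
\[
  T = (m/e)^{2n} \sum_{u \in \Z_e^{2n}} F_i(u)^m\, \omega^{R(u)} .
\]
Since $m/e$ is invertible in $K$, Corollary~\ref{cor:anti} shows that
$T \neq 0$ with probability at least $\prod_{r \mid M} \delta_r$. A constant
number of repetitions raises this probability to~$\frac12$.

It remains to compute $T$ in polynomial time. Let $P$ be an integer polynomial
of degree at most $2$ in $x$ and some parameters, and let the entries of
$v = (a,b)$ be integer linear forms in the parameters. Then
$W_v\, \eta^P = \eta^{P'}$, where $P' := 2b \cdot x + a \cdot b + P(x+a)$ again
has degree at most $2$ in $x$ and the parameters. Let $h$ be the length of
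$\Phi$. We insert the definition of each $P_{v_j,\lambda_j}$, with summation
index $t_j$, into the definition of $F_i$. The summands have period $M$ in each
$t_j$ and each $x_j$, so we may sum over $\Z_m$ instead of $\Z_M$ at the cost
of a known nonzero factor. In this way we compute $c'_1, \dots, c'_k \in K$ and
integer polynomials $P_1, \dots, P_k$ of degree at most $2$ such that
\[
  F_i(u) = \sum_{j=1}^k c'_j \sum_{(x,t) \in \Z_m^{n+h}} \eta^{P_j(u,x,t)} .
\]
We multiply out the $m$\,th power, using a separate copy of $(x,t)$ for each
factor. This writes $T$ as a linear combination of $k^m$ Gauss sums in
$2n + m(n+h)$ variables. Since $m$ is fixed, Lemma~\ref{lem:gauss} completes
the proof.
\end{proof}

\section{Polynomial mappings} \label{sec:pol}

In this section, $\ab{B}$ is a finite $2$-supernilpotent algebra with a Mal'cev
term $d$, and $p$ is a prime that does not divide $N := |B|$. We show that
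conditions on the values of polynomial functions of $\ab{B}$ can be expressed
by quadratic phases. We fix an element $0 \in B$ and define
$x + y := d(x,0,y)$.

\begin{lemma} \label{lem:group}
Let $\gamma := [1,1]$, and let $C$ be the $\gamma$-class of $0$.
\begin{enumerate}
\item If a polynomial function $t(x,y,z)$ in three tuples of variables has the
  value $0$ whenever one of the tuples is $(0,\dots,0)$, then $t$ is constantly
  $0$.
\item $(B,+)$ is a group with neutral element $0$, and $x \mapsto -x$ is a
  polynomial function.
\item The subgroup $C$ and the quotient $(B/\gamma,+)$ are abelian, and every
  polynomial function of $\ab{B}/\gamma$ is the sum of a group homomorphism and
  a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is the definition of $2$-supernilpotency with zero tuples for $a_0$,
$b_0$ and $c_0$. For (2), we note that $0$ is a neutral element. Hence (1)
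applies to $d((x+y)+z,\, x+(y+z),\, 0)$, and this function is constantly $0$.
Since $\ab{B}$ is nilpotent, the map $u \mapsto d(u,w,0)$ is injective for each
$w$, and it sends $w$ to $0$. Thus $+$ is associative. The maps
$x \mapsto x+y$ are bijective, and so $(B,+)$ is a group, in which
$-x = (N-1)x$. For (3), we use that $\ab{B}/\gamma$ is abelian and that
$[\gamma,\gamma] \le [1,\gamma] = 0$. The claims then follow from the
description of abelian algebras and abelian congruences in
\cite[Chapter~5]{FM87}.
\end{proof}

Let $B = \{b_1, \dots, b_N\}$, and define
\[
  \pi : \Z^N \to B, \qquad \pi(u) := u_1 b_1 + \dots + u_N b_N .
\]
This map is surjective and has period $N$ in each argument. We also write $\pi$
for the map $\Z^{Nn} \to B^n$ that applies $\pi$ to each of $n$ blocks of $N$
coordinates. We fix a finite field $K$ of characteristic $p$ with an element
$\zeta$ such that $\zeta^2$ has order $N$. For a condition $\mathcal{C}$, we
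write $[\mathcal{C}]$ for the element of $\Z_p \subseteq K$ that is $1$ if
$\mathcal{C}$ holds and $0$ otherwise.

\begin{lemma} \label{lem:quad}
Given a circuit $t$ over $\ab{B}$ with $n$ inputs and $b \in B$, one can
compute in polynomial time a representation of the function
$u \mapsto [\,t(\pi(u)) = b\,]$ on $\Z^{Nn}$ as a $K$-linear combination of at
most $N^{N+1}$ quadratic phases $\zeta^{Q(u)}$.
\end{lemma}

\begin{proof}
Let $T(u) := t(\pi(u))$. By Lemma~\ref{lem:group}(3), the map
$u \mapsto T(u)/\gamma$ is affine, and $\pi$ induces a surjective homomorphism
from $\Z^N$ to $B/\gamma$. From the values of $T$ at $0$ and at the unit
vectors, we can therefore compute an affine map $\Lambda : \Z^{Nn} \to \Z^N$
such that $T(u)$ and $\pi(\Lambda(u))$ are congruent modulo $\gamma$ for all
$u$. Then
\[
  q(u) := -\pi(\Lambda(u)) + T(u)
\]
defines a map $q : \Z^{Nn} \to C$ that can be evaluated in polynomial time.

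We claim that all third differences of $q$ vanish. By its definition,
\[
  q(u) = g(\ell_1(u) a_1, \dots, \ell_h(u) a_h)
\]
for a polynomial function $g$ of $\ab{B}$, affine maps
$\ell_j : \Z^{Nn} \to \Z$, and elements $a_j \in B$. Let
$u, v_1, v_2, v_3 \in \Z^{Nn}$, and let $c_i \in B^h$ be the tuple with entries
$c_{ij} := (\ell_j(v_i) - \ell_j(0))\, a_j$. For $\varepsilon \in \{0,1\}^3$,
we have
\[
  \ell_j(u + \varepsilon_1 v_1 + \varepsilon_2 v_2 + \varepsilon_3 v_3)\, a_j
  = \ell_j(u) a_j + \varepsilon_1 c_{1j} + \varepsilon_2 c_{2j}
    + \varepsilon_3 c_{3j} .
\]
Hence there is a polynomial function $t_0$ in three tuples of variables with
\[
  q(u + \varepsilon_1 v_1 + \varepsilon_2 v_2 + \varepsilon_3 v_3)
  = t_0(\varepsilon_1 c_1, \varepsilon_2 c_2, \varepsilon_3 c_3)
  \quad \text{for all } \varepsilon \in \{0,1\}^3 .
\]
We define
\begin{align*}
  t_1(x,y,z) &:= t_0(x,y,z) - t_0(0,y,z), \\
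  t_2(x,y,z) &:= t_1(x,y,z) - t_1(x,0,z), \\
  t_3(x,y,z) &:= t_2(x,y,z) - t_2(x,y,0).
\end{align*}
Then $t_3$ has the value $0$ whenever one of $x,y,z$ is the zero tuple. By
Lemma~\ref{lem:group}(1), $t_3(c_1,c_2,c_3) = 0$. The eight values of $t_0$
that enter this expression lie in the abelian group $C$. Therefore
$t_3(c_1,c_2,c_3)$ is the third difference of $q$ at $u$ in the directions
$v_1,v_2,v_3$, and the claim is proved.

Since $T(u) = \pi(\Lambda(u)) + q(u)$, the value $[T(u) = b]$ is a function of
the element $(\Lambda(u) \bmod N,\, q(u))$ of $\Z_N^N \times C$, and this
function depends only on $b$. The group $\Z_N^N \times C$ is abelian, of
exponent dividing $N$, and of order at most $N^{N+1}$. Since $p \nmid N$, every
$K$-valued function on it is a linear combination of the characters
$(\zeta^2)^{\chi}$, where $\chi$ runs through the homomorphisms to $\Z_N$. For
each $\chi$, the map $\rho(u) := \chi(\Lambda(u) \bmod N,\, q(u))$ has
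vanishing third differences. By Newton's interpolation formula,
\[
  \rho(u) \equiv \rho_0 + \sum_i \rho_i u_i + \sum_i \rho_{ii} \binom{u_i}{2}
  + \sum_{i<j} \rho_{ij} u_i u_j \pmod N ,
\]
with integer coefficients that are obtained from $O(n^2)$ values of $\rho$.
Twice the right hand side is an integer polynomial $Q$ of degree at most $2$,
and $(\zeta^2)^{\rho(u)} = \zeta^{Q(u)}$.
\end{proof}

For extensions of $\ab{B}$, we also need variables that range over $\Z_p$.

\begin{definition}
A \emph{$\ab{B}$-expression} in the variables $z_1, \dots, z_a$ and
$y_1, \dots, y_n$ is a polynomial over $\Z_p$ whose indeterminates are the
$z_j$ and symbols $[\,t(y) = b\,]$, where $t$ is a circuit over $\ab{B}$ and
$b \in B$. It induces a function $\Z_p^a \times B^n \to \Z_p$. It has
\emph{parameters $(\ell, D)$}, where $\ell \ge 2$ and $D \ge 1$, if its degree
is at most $D$, and if $a$, $n$, the number of circuits occurring in it, and
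their sizes are at most $\ell$.
\end{definition}

We write $\ab{B}$-expressions as sums of monomials. An expression with
parameters $(\ell, D)$ has at most $\ell^{O(D)}$ monomials, where the implied
constant depends only on $\ab{B}$.

\begin{theorem} \label{thm:expr}
There is a randomized algorithm with one-sided error that decides in time
$\ell^{O(D)}$ whether a $\ab{B}$-expression with parameters $(\ell,D)$ takes a
nonzero value.
\end{theorem}

\begin{proof}
Using $z_j^p = z_j$, we write the expression as $\sum_\nu \nu(z) f_\nu(y)$,
where $\nu$ runs through distinct monomials in $z$ whose exponents are less
than $p$, and each $f_\nu$ is a polynomial in the symbols $[\,t(y) = b\,]$. The
monomials $\nu$ induce linearly independent functions on $\Z_p^a$. Hence the
expression takes a nonzero value if and only if some $f_\nu$ does. Since $\pi$
is surjective, we may substitute $y = \pi(u)$. Lemma~\ref{lem:quad} then turns
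each symbol into a linear combination of a bounded number of quadratic phases.
A product of quadratic phases is a quadratic phase. Multiplying out therefore
writes $f_\nu(\pi(u))$ as a linear combination of $\ell^{O(D)}$ quadratic
phases. We apply Theorem~\ref{thm:zero} to each of these functions.
\end{proof}

\section{Systems of equations} \label{sec:groups}

We now apply Theorem~\ref{thm:expr} to groups. Let $\ab{G}$ be a semidirect
product of a normal subgroup $\ab{P}$ of order $p^a$ and a subgroup $\ab{B}$.
We fix a bijection between $P$ and $\Z_p^a$. Writing each element of $G$ as
$uy$ with $u \in P$ and $y \in B$, we identify $G^n$ with
$\Z_p^{an} \times B^n$.

\begin{lemma} \label{lem:words}
There is $D \in \N$, depending only on $\ab{G}$, with the following property.
Given polynomial terms $f,g$ over $\ab{G}$ of total length $\ell$, one can
compute in polynomial time a $\ab{B}$-expression with parameters
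$(O(\ell), D)$ that induces the function $[\,f(x) = g(x)\,]$.
\end{lemma}

\begin{proof}
We move all inversions in $fg^{-1}$ to the variables and constants, and we
replace $x_j^{-1}$ by $x_j^{|G|-1}$. This gives a product $w_1 \cdots w_h$ of
$h = O(\ell)$ variables and constants. We write $w_i = u_i y_i$ with
$u_i \in P$ and $y_i \in B$, and we set $t_0 := 1$, $t_i := y_1 \cdots y_i$,
and $v_i := t_{i-1} u_i t_{i-1}^{-1} \in P$. Each $t_i$ is a polynomial term
over $\ab{B}$ in the $B$-components of the variables, and
\[
  w_1 \cdots w_h = (v_1 \cdots v_h)\, t_h .
\]
Thus $[f = g] = [v_1 \cdots v_h = 1] \cdot [t_h = 1]$.

We compute the first factor in the group algebra $\Z_p[P]$. Its augmentation
ideal is nilpotent, so that every product of $|P|$ of its elements is zero.
Hence
\[
  v_1 \cdots v_h = \prod_{i=1}^h \bigl(1 + (v_i - 1)\bigr)
  = \sum_{j < |P|} \; \sum_{i_1 < \dots < i_j}
    (v_{i_1} - 1) \cdots (v_{i_j} - 1).
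\]
Each coefficient of $v_i - 1$ with respect to the basis $P$ is a function of
$u_i$ and $t_{i-1}$. It is therefore a polynomial of degree at most
$a(p-1) + 1$ in the $a$ coordinates of $u_i$ and the symbols $[t_{i-1} = b]$.
The coefficient of $1$ in the displayed sum is $[v_1 \cdots v_h = 1]$. Thus we
obtain an expression of degree at most $D := |P|\,(a(p-1)+1)$ for $[f = g]$.
The sum has polynomially many terms, and so the computation takes polynomial
time.
\end{proof}

In the following theorems, an \emph{inequation} is a condition of the form
$f(x) \neq g(x)$, and $1$ counts as a prime power.

\begin{theorem} \label{thm:groups}
Let $\ab{G}$ be a finite group.
\begin{enumerate}
\item If $\gamma_3(G)$ has prime power order, then there is a randomized
  algorithm with one-sided error that decides in time $\ell^{O(s)}$ whether a
  system of $s$ polynomial equations and inequations of total length $\ell$ has
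  a solution in $\ab{G}$. In particular, $s$-$\PolSysSat(\ab{G})$ is in $\RP$
  for every $s \in \N$.
\item If $\gamma_3(G)$ is nilpotent, then $\PolEqv(\ab{G})$ is in $\coRP$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $\gamma_3(G)$ be a $p$-group. The quotient $G/\gamma_3(G)$ is
nilpotent, and so the preimage $P$ of its Sylow $p$-subgroup is a normal Sylow
$p$-subgroup of $\ab{G}$. By the Schur--Zassenhaus Theorem, $\ab{P}$ has a
complement $\ab{B} \cong \ab{G}/P$. This group has class at most $2$, and its
order is not divisible by $p$. For each equation $f = g$ of the system,
Lemma~\ref{lem:words} gives an expression for $[f = g]$. For each inequation
$f \neq g$, we take $1 - [f = g]$. The product of these $s$ expressions has
parameters $(O(\ell), sD)$ and can be multiplied out in time $\ell^{O(s)}$. It
is nonzero exactly at the solutions of the system. Now we use
Theorem~\ref{thm:expr}.

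For (2), let $p$ be a prime divisor of $|G|$, and let $O_p$ be the set of those
elements of $\gamma_3(G)$ whose order is not divisible by $p$. Since
$\gamma_3(G)$ is nilpotent, $O_p$ is a normal subgroup of $\ab{G}$, and
$\gamma_3(G/O_p) = \gamma_3(G)/O_p$ is a $p$-group. The subgroups $O_p$ have
trivial intersection. Hence two polynomial terms $f,g$ induce different
functions on $\ab{G}$ if and only if the inequation $f \neq g$ has a solution
in one of the groups $\ab{G}/O_p$. This is decided by (1).
\end{proof}

In case (1), we can also find a solution. We substitute constants for the
variables one at a time, and we repeat each test $O(\log \ell)$ times.

Theorem~\ref{thm:groups} removes CDH from the classification in \cite{IKK25}
for all groups whose Sylow subgroups have class at most $2$. Among them are all
groups whose order is not divisible by the fourth power of a prime.

\begin{corollary}
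Assume rETH, and let $\ab{G}$ be a finite group whose Sylow subgroups have
class at most $2$. Then $\PolEqv(\ab{G})$ is in $\coRP$ if and only if $\ab{G}$
has a nilpotent normal subgroup with nilpotent quotient.
\end{corollary}

\begin{proof}
The ``only if'' part is the lower bound in \cite[Theorem~1.1]{IKK25}, which is
based on \cite{IKKW24} and uses only rETH. Conversely, let $\ab{H}$ be a
nilpotent normal subgroup such that $\ab{G}/H$ is nilpotent. Then $\ab{G}/H$ is
the direct product of its Sylow subgroups, and so it has class at most $2$.
Hence $\gamma_3(G) \subseteq H$, and Theorem~\ref{thm:groups}(2) applies.
\end{proof}

\section{Circuit satisfiability} \label{sec:circuits}

Over nilpotent algebras, the translation into $\ab{B}$-expressions can be
carried out even for circuits.

\begin{lemma} \label{lem:circuits}
Let $\ab{A}$ be a finite nilpotent algebra in a congruence modular variety, let
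$\sigma$ be a congruence whose classes have size $p^a$, and let
$\ab{B} := \ab{A}/\sigma$. Then there are $D \in \N$ and a bijection
\[
  A \to \Z_p^a \times B, \qquad
  x \mapsto (\kappa_1(x), \dots, \kappa_a(x), x/\sigma),
\]
with the following property. Given a circuit over $\ab{A}$ with inputs
$x_1, \dots, x_n$, one can compute in polynomial time, for each gate $g$ and
each $j \in \uli{a}$, a $\ab{B}$-expression of degree at most $D$ for
$\kappa_j(g(x))$. Its variables are the coordinates of the $x_i$, and the only
circuits occurring in it are the gates of the given circuit, read modulo
$\sigma$.
\end{lemma}

\begin{proof}
We use induction on $a$. For $a = 0$, there is nothing to prove. Let $a > 0$,
and let $\alpha \le \sigma$ be a minimal nonzero congruence. Since $\ab{A}$ is
nilpotent, $[1,\alpha] = 0$. Let $\ab{A}' := \ab{A}/\alpha$. We use the
description of central extensions from \cite[Proposition~7.1]{FM87}, whose
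proof applies to every central congruence. It allows us to assume that
$A = U \times A'$ for an abelian group $U$, that $\alpha$ is the kernel of the
second projection, and that each fundamental operation has the form
\begin{equation} \label{eq:central}
  f^{\ab{A}}\bigl((u_1,x'_1), \dots, (u_h,x'_h)\bigr)
  = \Bigl( \sum_{i=1}^h \lambda_{f,i}(u_i) + T_f(x'),\; f^{\ab{A}'}(x') \Bigr),
\end{equation}
with endomorphisms $\lambda_{f,i}$ of $U$ and a function $T_f : (A')^h \to U$.
The order of $U$ divides $p^a$. By~\eqref{eq:central}, the proper subgroup $pU$
of $U$ defines a congruence strictly below $\alpha$. Hence $pU = 0$, and we
identify $U$ with $\Z_p^{a-a'}$, where $a' < a$.

The classes of $\sigma/\alpha$ have size $p^{a'}$. The induction hypothesis
provides $a'$ coordinates on $A'$ and a degree bound $D'$. We add the $a - a'$
coordinates of $U$. Let $\mu \ge 1$ bound the arities of the fundamental
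operations. Each coordinate of $T_f$ is a function
$(\Z_p^{a'} \times B)^h \to \Z_p$. It is thus a polynomial of degree at most
$\mu (a'(p-1)+1)$ in the $\Z_p$-coordinates of its arguments and in the
indicator functions of their $B$-components. If the arguments are gates of the
circuit, we substitute the expressions already computed for $\ab{A}'$, and we
obtain an expression of degree at most $D := \mu (a'(p-1)+1) D'$.

We now compute the $U$-coordinates gate by gate. For inputs they are variables,
and for constants they are constants. For every other gate,
\eqref{eq:central} writes them as linear combinations of the $U$-coordinates of
earlier gates, plus an expression of degree at most $D$. So the degree never
exceeds $D$. The number of indeterminates is linear in the size of the circuit.
Hence all expressions have polynomially many monomials, and the computation
takes polynomial time.
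\end{proof}

\begin{theorem} \label{thm:algebras}
Let $\ab{A}$ be a finite nilpotent algebra in a congruence modular variety, and
let $\sigma$ be a congruence such that $\ab{A}/\sigma$ is $2$-supernilpotent.
\begin{enumerate}
\item If the classes of $\sigma$ have prime power size, then there is a
  randomized algorithm with one-sided error that decides in time $\ell^{O(s)}$
  whether a system of $s$ equations and inequations between circuits of total
  size $\ell$ has a solution in $\ab{A}$. In particular, $s$-$\SCsat(\ab{A})$
  is in $\RP$ for every $s \in \N$.
\item If $\sigma$ is supernilpotent, then $\Ceqv(\ab{A})$ is in $\coRP$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let the size of the classes be a power of the prime $p$. The
supernilpotent algebra $\ab{A}/\sigma$ is a direct product of an algebra whose
order is a power of $p$ and an algebra $\ab{B}$ whose order is not divisible by
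$p$. The algebra $\ab{B}$ is $2$-supernilpotent. We replace $\sigma$ by the
kernel of the homomorphism from $\ab{A}$ onto $\ab{B}$. Its classes have size
$p^a$ for some $a$. For circuits $f,g$ over $\ab{A}$, we have
\[
  [f = g] = \prod_{j=1}^a \bigl(1 - (\kappa_j(f) - \kappa_j(g))^{p-1}\bigr)
  \cdot \sum_{b \in B} [f^{\ab{B}} = b]\, [g^{\ab{B}} = b].
\]
By Lemma~\ref{lem:circuits}, this is a $\ab{B}$-expression of bounded degree
that can be computed in polynomial time. As in the proof of
Theorem~\ref{thm:groups}, we obtain an expression with parameters
$(O(\ell), O(s))$ that is nonzero exactly at the solutions, and we apply
Theorem~\ref{thm:expr}.

For (2), we choose congruences $\beta_1, \dots, \beta_h \le \sigma$ with
intersection $0$ such that the classes of each $\sigma/\beta_i$ have prime
power size \cite{MS21}. Two circuits compute different functions on $\ab{A}$ if
and only if they do so on one of the algebras $\ab{A}/\beta_i$. Each of these
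algebras satisfies the assumptions of (1).
\end{proof}

The zero test also applies directly to the Boolean circuits that occur in the
first open case of CDH.

\begin{corollary} \label{cor:boolean}
Let $p$ be an odd prime. Then the satisfiability problem for
$\AND_2 \circ \MOD_2 \circ \MOD_p$-circuits is in $\RP$.
\end{corollary}

\begin{proof}
Each $\MOD_2$-gate computes a function $\frac12 (1 - (-1)^{Q(x)}) \in \Z_p$,
where $Q$ has degree at most $2$. The output is a polynomial over $\Z_p$ of
degree at most $p-1$ in the sum of these functions. Multiplying out gives a
linear combination of polynomially many quadratic phases, and we apply
Theorem~\ref{thm:zero} with $K = \Z_p$ and $\zeta = -1$.
\end{proof}

It is pointed out in \cite[Section~10]{IKK25} that, under the Exponential Time
Hypothesis, such algorithms cannot exist in all degrees unless CDH holds. The
same reasoning already applies to an extension of Theorem~\ref{thm:zero} to
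degree $4$. Suppose that CDH fails for the circuits of
Corollary~\ref{cor:boolean}. Then for every $\varepsilon > 0$, there is $n_0$
such that the conjunction of $n_0$ bits is a linear combination over $\Z_p$ of
at most $2^{\varepsilon n_0}$ functions $(-1)^Q$ with $Q$ quadratic. Given $n$
quadratic equations over $\Z_2$, we split them into blocks of size $n_0$,
substitute each block into this representation, and multiply. This expresses
the indicator function of the solution set by $O(2^{\varepsilon n})$ phases of
degree at most $4$. A randomized polynomial time zero test in degree $4$ would
then solve such systems in time $2^{O(\varepsilon n)}$, up to a polynomial
factor, for every $\varepsilon$, contrary to rETH. Under rETH, such a test
would therefore prove an open case of CDH. We know neither a zero test nor an
obstruction of this kind in degree~$3$.

\end{document}
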